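\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A short proof of hyperbolicity for a family of groups of Fibonacci type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chinyere and Williams proved that the group of Fibonacci type $G_n(m,k)$ is non-elementary hyperbolic when $n\geq 13$, $(n,m,k)=1$ and $k$ has additive order $3$, $4$ or $5$ modulo $n$. Their proof uses a decomposition of van Kampen diagrams into lanes of faces for large $n$, and machine computations for the remaining $n$. We obtain the whole theorem from a single local rule for assigning angles. No computer calculation or earlier result about these groups is needed.
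\end{abstract}

\section{Introduction}\label{sec:intro}

For $n\geq 2$ and $0\leq m,k<n$, the \emph{group of Fibonacci type} $G_n(m,k)$ has the presentation
\[ P_n(m,k)=\pres{x_0,\ldots,x_{n-1}}{x_ix_{i+m}=x_{i+k}\ (0\leq i<n)}, \]
with subscripts read modulo $n$. These groups go back to \cite{JM} and \cite{CHR}. Their hyperbolicity was studied for the Fibonacci groups $G_n(1,2)$ in \cite{HKM},\cite{Chalk}, for the groups $G_n(3,1)$ in \cite{HW}, and under the small cancellation condition T(6) in \cite{CWT6}. Chinyere and Williams \cite{CW} then decided the question for all but two groups in the class. The main theorem of their paper is the following.

\begin{maintheorem}[{\cite{CW}}]\label{thm:main}
Let $n\geq 13$ and $0\leq m,k<n$ satisfy $(n,m,k)=1$, and let $k=sn/p$ with $p\in\{3,4,5\}$ and $(s,p)=1$. Then $G_n(m,k)$ is a non-elementary hyperbolic group.
\end{maintheorem}

The proof in \cite{CW} has three parts. For $n>7p$, the corners at each interior vertex of a van Kampen diagram are given equal angles. This creates positively curved faces, which are gathered into `ant lanes'; the lanes and their junctions are classified, and curvature is averaged over them. For $13\leq n\leq 7p$, hyperbolicity is verified with the program KBMAG. Finally, the asphericity theorems of \cite{GH},\cite{W} are used to show that the groups are non-elementary.

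We give one argument for all $n\geq 13$. The three corners of every face start with fixed angles of total $179^\circ$. A corner that lies between two others of its own type then takes $30^\circ$ from a specified corner of the same face. No angle passes from one face to another, and four one-line estimates show that every interior vertex has angle sum at least $360^\circ$. Euler's formula now gives a linear isoperimetric inequality, together with the asphericity and non-triviality that make the group non-elementary.

The general method is well known. It comes from the weight tests of Sieradski \cite{Sieradski}, Gersten \cite{Gersten} and Pride \cite{Pride}, and adjusting angles according to the neighbouring faces is a simple form of curvature distribution; see \cite{Edjvet} for asphericity and \cite{CE} for hyperbolicity. The corner labels $X,Y,Z$, the parameters $A,B$, and the idea of reading a congruence around a vertex are taken from \cite{HW},\cite{CW}. Our contribution is the angle assignment of Section~\ref{sec:angles} and the observation, Lemma~\ref{lem:vertices}(d), that makes it work. The classification in \cite{CW} combines Theorem~\ref{thm:main} with results on other values of the parameters, which we do not revisit.

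Section~\ref{sec:review} recalls the three general facts about diagrams that we use, and Section~\ref{sec:proof} contains the proof.

\section{Review of prior results}\label{sec:review}

Let $P$ be a finite presentation of a group $G$ in which the relators are cyclically reduced, and no relator is a proper power or is conjugate to another relator or its inverse. A \emph{van Kampen diagram} over $P$ is a finite, connected, simply connected planar 2-complex whose edges are oriented and labelled by generators, so that the boundary of each face, read from a suitable vertex in a suitable direction, spells a relator. A \emph{spherical diagram} is a cell decomposition of the 2-sphere labelled in the same way. A diagram of either kind is \emph{reduced} if no two faces are mirror images across a common edge. A vertex is \emph{interior} if it is not on the boundary; in a spherical diagram all vertices are interior.

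\begin{theorem}[{van Kampen's lemma, \cite[Sections~V.1, V.2]{LS}}]\label{thm:vk}
Every non-empty freely reduced word that is trivial in $G$ is the boundary label of a reduced van Kampen diagram over $P$.
\end{theorem}

\begin{theorem}[{Gromov, see \cite[Theorem~III.H.2.9]{BH}}]\label{thm:linear}
Suppose there is a constant $C$ such that each such word, of length $\ell$ say, is the boundary label of a van Kampen diagram with at most $C\ell$ faces. Then $G$ is hyperbolic.
\end{theorem}

\begin{theorem}[{\cite{Sieradski},\cite{Gersten}}]\label{thm:DR}
If there is no reduced spherical diagram over $P$ then the presentation 2-complex of $P$ is aspherical.
\end{theorem}

A hyperbolic group is \emph{non-elementary} if it has no cyclic subgroup of finite index.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume the hypotheses of Theorem~\ref{thm:main}, and put $A=k$, $B=k-m$ and $N=n/p$. Since $(s,p)=1$, the number $N$ is an integer and $A=sN$ has order $p$ in $\Z_n$. Since $N$ divides $n$ and $k$, both $m$ and $B$ are coprime to $N$. Hence, for integers $\alpha,\beta$,
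\begin{equation}\label{eq:divides}
 \alpha A+\beta B\equiv 0 \pmod n \quad\Longrightarrow\quad N\mid\beta .
\end{equation}
The hypothesis $n\geq 13$ gives $N\geq 5,4,3$ for $p=3,4,5$, respectively; that is,
\begin{equation}\label{eq:N}
 N\geq 8-p\geq 3.
\end{equation}
In particular $0,m,k$ are distinct modulo $n$, so each relator $x_ix_{i+m}x_{i+k}^{-1}$ involves three different generators, and Section~\ref{sec:review} applies to $P_n(m,k)$.

From now on $D$ is a reduced diagram over $P_n(m,k)$, either spherical or a van Kampen diagram of boundary length $\ell\geq 1$. Angles are measured in degrees. Our aim is to satisfy the hypothesis of the following standard count.

\begin{lemma}\label{lem:euler}
Suppose the corners of $D$ can be given non-negative angles that sum to $179$ in each face and to at least $360$ at each interior vertex. Then $D$ is not spherical, and it has at most $180(\ell-2)$ faces.
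\end{lemma}

\begin{proof}
Let $V,E,F,I$ be the numbers of vertices, edges, faces and interior vertices. Adding up the angles gives $360I\leq 179F$. If $D$ is spherical then $V-E+F=2$, $2E=3F$ and $I=V$, so $360I=180F+720$, a contradiction. So $D$ is a van Kampen diagram, and $V-E+F=1$, $2E=3F+\ell$ and $V\leq I+\ell$. Therefore $F=2V-\ell-2\leq 2I+\ell-2$, and $180F\leq 179F+180(\ell-2)$.
\end{proof}

\subsection{Corners and interior vertices}\label{sec:corners}

In a face with relation $x_ix_{i+m}=x_{i+k}$ we call the sides labelled $x_i$, $x_{i+m}$, $x_{i+k}$ the \emph{first}, \emph{second} and \emph{long} sides; the first and second sides are \emph{short}. The corners are labelled as in Figure~\ref{fig:face}: the first side runs from $Z$ to $X$, the second from $X$ to $Y$, and the long side from $Z$ to $Y$. Two corners at a vertex are \emph{adjacent} if they lie on either side of an edge there. (The two ends of a loop count as separate edges at its vertex.) The \emph{label} of an interior vertex is the cyclic word formed by its corners.

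\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\draw (0,0)--(5,0)--(2.5,1.9)--cycle;
\draw[->] (0,0)--(1.25,0.95) node[above left] {$x_i$ (first)};
\draw[->] (2.5,1.9)--(3.75,0.95) node[above right] {$x_{i+m}$ (second)};
\draw[->] (0,0)--(2.5,0) node[below] {$x_{i+k}$ (long)};
\node at (0.85,0.25) {$Z$};
\node at (4.15,0.25) {$Y$};
\node at (2.5,1.45) {$X$};
\end{tikzpicture}
\caption{The sides and corners of a face.\label{fig:face}}
\end{figure}

A relation is determined by the generator in any one of the three positions (first, second or long). As $D$ is reduced, it follows that
\begin{equation}\label{eq:reduced}
\text{an edge common to two faces has different positions in them.}
\end{equation}
Thus two $X$-corners are never adjacent: the edge between them would be first in both faces if it entered their vertex, and second in both if it left it. Also, an edge between two adjacent $Y$-corners, or two adjacent $Z$-corners, is long in one face and short in the other.

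\begin{defn}
A corner at an interior vertex is \emph{flanked} if both corners adjacent to it have the same label as it does.
\end{defn}

\begin{lemma}\label{lem:flanked}
A face has at most one flanked corner, and this is not its $X$-corner. If a face has a flanked corner then one of its short sides is the long side of a neighbouring face.
\end{lemma}

\begin{proof}
We have seen that $X$-corners are not flanked. If the $Y$- and $Z$-corners of a face were both flanked, then its long side would run from $Z$ to $Y$ in the neighbouring face too, contrary to~(\ref{eq:reduced}). The short side at a flanked corner lies between two corners with the same label, so it is long in the neighbouring face.
\end{proof}

\begin{lemma}\label{lem:vertices}
The label of an interior vertex $v$ of $D$ satisfies one of the following:
\begin{itemize}
\item[(a)] it is $Z^\alpha$ with $\alpha\geq p$, or $Y^\beta$ with $\beta\geq 8-p$;
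\item[(b)] it is $XY^\beta XZ^\alpha$ with $\alpha\geq 1$ and $\beta\geq 8-p$;
\item[(c)] its letters include four $X$'s, two $Y$'s, two $Z$'s and one further $Y$ or $Z$;
\item[(d)] it is $(XYXZ)^2$, and some $X$-corner at $v$ lies in a face that has no flanked corner.
\end{itemize}
\end{lemma}

\begin{proof}
At $v$, a $Y$-corner lies between two incoming edges, a $Z$-corner between two outgoing edges, and an $X$-corner between one of each. Since no two $X$-corners are adjacent, the label of $v$ is $Z^\alpha$, $Y^\beta$ or
\begin{equation}\label{eq:label}
 XY^{\beta_1}XZ^{\alpha_1}\cdots XY^{\beta_r}XZ^{\alpha_r},
\end{equation}
where $r$ and all the exponents are positive.

Travel once around $v$, following the subscripts of the edge labels. The $X$-corners change the subscript alternately by $m$ (incoming to outgoing) and by $-m$, so their contributions cancel. Crossing a $Z$-corner from its short side to its long side adds $A$, and crossing a $Y$-corner in that direction adds $B$; the reverse crossings subtract these amounts. Consecutive corners with the same label are crossed in the same direction, because the edge between them is long in exactly one of the two faces. So a block $Z^\alpha$ contributes $\pm\alpha A$, a block $Y^\beta$ contributes $\pm\beta B$, and these contributions sum to $0$ modulo $n$.

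If the label is $Z^\alpha$ then $p\mid\alpha$, as $A$ has order $p$. If it is $Y^\beta$ or $XY^\beta XZ^\alpha$ then $\beta\geq N\geq 8-p$ by (\ref{eq:divides}) and (\ref{eq:N}). These are cases (a) and (b). A label (\ref{eq:label}) with $r\geq 2$ satisfies (c) unless it is $(XYXZ)^2$.

Suppose then that the label is $(XYXZ)^2$ and that (d) fails. Each of the eight edges at $v$ bounds one $X$-corner and one $Y$- or $Z$-corner. Mark the long side of each $Y$- or $Z$-corner, so that four edges are marked. The two edges of an $X$-corner are the short sides of its face, so by Lemma~\ref{lem:flanked} each of the four $X$-corners has a marked edge, and therefore exactly one. Thus marked and unmarked edges alternate around $v$, and all the $Y$- and $Z$-corners are crossed in the same direction. This gives $2A+2B\equiv 0\pmod n$, so $N\mid 2$ by (\ref{eq:divides}), contrary to (\ref{eq:N}).
\end{proof}

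\subsection{The angle assignment}\label{sec:angles}

Define $y$ and $z$ by the table
\[
\begin{array}{c|ccc}
 p & 3 & 4 & 5\\ \hline
 y & 42 & 66 & 90\\
 z & 90 & 66 & 42
\end{array}
\]
In each case $y,z\geq 42$, $y+z=132$, and
\begin{equation}\label{eq:yz}
 p(z+30)\geq 360,\qquad (8-p)(y+30)\geq 360.
\end{equation}
Give the corners $X,Y,Z$ of each face of $D$ the angles $47,y,z$, respectively. Then, \emph{in each face that has a flanked corner, add $30$ to that corner and subtract $30$ from the $X$-corner}. The angles in every face sum to $179$, and by Lemma~\ref{lem:flanked} every $X$-corner has angle $47$ or $17$.

\begin{lemma}\label{lem:angles}
The angles at each interior vertex of $D$ sum to at least $360$.
\end{lemma}

\begin{proof}
We go through the cases of Lemma~\ref{lem:vertices}.
\begin{itemize}
\item[(a)] All the corners are flanked, so the sum is at least $360$ by (\ref{eq:yz}).
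\item[(b)] All but two of the $Y$-corners are flanked, so by (\ref{eq:yz}) the sum is at least $\beta(y+30)-60+42+2\cdot 17\geq 376$.
\item[(c)] The sum is at least $4\cdot 17+2\cdot 132+42=374$.
\item[(d)] Some $X$-corner has angle $47$, so the sum is at least $47+3\cdot 17+2\cdot 132=362$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=G_n(m,k)$. By Lemmas~\ref{lem:euler} and~\ref{lem:angles}, a reduced van Kampen diagram of boundary length $\ell\geq 1$ has at most $180(\ell-2)$ faces. Hence $G$ is hyperbolic, by Theorems~\ref{thm:vk} and~\ref{thm:linear}. The bound is negative when $\ell=1$, so $x_0\neq 1$ in $G$.

The same two lemmas show that there is no reduced spherical diagram, so the presentation complex $K$ is aspherical by Theorem~\ref{thm:DR}. Its Euler characteristic is $1-n+n=1$. Suppose that $G$ is elementary. Then it has a subgroup $H$ of finite index $d$ that is trivial or infinite cyclic. The corresponding cover of $K$ has Euler characteristic $d$ and, being aspherical, is homotopy equivalent to a point or a circle. This forces $d=1$ and $H=1$, so $G$ is trivial, which contradicts $x_0\neq 1$.
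\end{proof}

We end by explaining why the transfer of $30$ degrees is there.

\begin{example}
For $G_{15}(2,5)$ we have $A=5$ and $B=3$, and each of $Z^3$, $Y^5$ and $(XYXZ)^2$ occurs as a vertex label, the last with contributions $B,A,-B,-A$. Suppose that the angles $x,y,z$ at the corners $X,Y,Z$ were the same in all faces and gave at least $360$ at these vertices. Then $z\geq 120$, $y\geq 72$ and $2x+y+z\geq 180$, so $x+y+z\geq 186$ and every face would be positively curved.
\end{example}

\end{document}
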